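\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\SD}{\mathcal D}
\newcommand{\SE}{\mathcal E}
\newcommand{\SJ}{\mathcal J}
\newcommand{\M}{\mathcal M_{t,v,d}(n,m)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Lipschitz classification of carpets]{Lipschitz classification of Bedford--McMullen carpets and the order of their rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete bi-Lipschitz classification of the Bedford--McMullen carpets on a fixed grid which are totally disconnected, have a vacant row, and carry a doubling uniform Bernoulli measure. It involves a new arithmetic invariant of the pairs of adjacent rows. For carpets without vacant rows, and with no separation assumption, we show that the ordered sequence of row counts is an invariant up to reversal and interchanges of Kronecker factors.
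\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Two metric spaces are \emph{Lipschitz equivalent}, written $X\sim Y$, if there is a bi-Lipschitz bijection between them. Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM} discovered that for self-similar Cantor sets this relation has an arithmetic side. This paper concerns the self-affine carpets of Bedford \cite{Bed} and McMullen \cite{McM}, for which an explicit criterion is asked for in \cite[Question 2.8]{BK}.

Fix integers $2\le m<n$ and put $\sigma=\log m/\log n$. For a non-empty set $\SD\subset\{0,\dots,n-1\}\times\{0,\dots,m-1\}$, the carpet $E=K(n,m,\SD)$ is the attractor of the maps $S_d(z)=\operatorname{diag}(n^{-1},m^{-1})(z+d)$, $d\in\SD$. Its \emph{distribution sequence} is $\ba=(a_0,\dots,a_{m-1})$, where $a_j=\#\{i:(i,j)\in\SD\}$. Row $j$ is \emph{vacant} if $a_j=0$. Let $N=\#\SD$, and let $\mu_E$ be the self-affine measure with equal weights. Let $a_1^*>a_2^*>\cdots$ be the distinct non-zero terms of $\ba$, and $M_1,M_2,\dots$ their multiplicities. For a second carpet $F=K(n,m,\SD')$ we write $\bb$, $N'$, $b_i^*$, $M_i'$.

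Following Rao, Yang and Zhang \cite{RYZ}, let $\M$ be the class of totally disconnected carpets $E$ which have a vacant row and for which $\mu_E$ is doubling. They showed that $\mu_E$ and $\mu_F$ have the same multifractal spectrum exactly when $\ba$ and $\bb$ have equally many distinct non-zero terms and, for some $\rho>0$,
\begin{equation}\label{eq:spec}
a_i^*=\rho\, b_i^*,\qquad M_i'=\rho^{\sigma}M_i\qquad\text{for all } i.
\end{equation}
The case $\rho=1$ says that $\bb$ is a permutation of $\ba$. They also proved the following \cite[Corollary 1.1, Theorems 1.2 and 1.4]{RYZ}.

\medskip
\noindent\textbf{Theorem A.} \emph{If $E,F\in\M$ and $E\sim F$, then \eqref{eq:spec} holds, and $\rho=1$ when $\sigma\notin\Q$.}
\medskip

Banaji and Kolossv\'ary \cite{BK} later proved the invariance of the spectrum without total disconnectedness. Rao, Xu and Zhang \cite{RXZ} extended the permutation property to other carpets, leaving out the class $\M$ with $\sigma\in\Q$. They also showed that $\{a_0,a_{m-1}\}$ is an invariant in the non-doubling case.

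Less is known about sufficient conditions. Li, Li and Miao \cite{LLM} proved that totally disconnected, vertically separated carpets with $\ba=\bb$ are equivalent. (Vertical separation means that pieces $S_d(E)$ from different rows are disjoint.) Yang and Zhang obtained a symbolic model for such carpets; see \cite[Section 1]{RXZ}. In \cite{YZ} they classified the carpets in $\M$ whose non-zero $a_j$ are all equal.

We classify the whole of $\M$. Call $j\in\{0,\dots,m-2\}$ a \emph{seam} if $a_0a_{m-1}a_ja_{j+1}\ne0$, and call $\delta_j=a_{j+1}/a_j$ its \emph{ratio}. By Li, Wei and Wen \cite{LWW}, $\mu_E$ is doubling if and only if there is no seam or $a_0=a_{m-1}$. Put $g=\gcd(M_1,M_2,\dots)$. If $E\in\M$ has a seam, put $e=a_0=a_{m-1}$. Let $\Gamma\subset\Q_{>0}$ be the multiplicative monoid generated by the numbers $a_i^*/e$, and let $G=\Gamma\cap\Gamma^{-1}$ be its group of units.

\begin{defi}\label{def:plain}
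Let $q\geq1$ be an integer. A seam $j$ is \emph{$q$-removable} if $\delta_j\in\Gamma\cup\Gamma^{-1}$ and $\delta_j$ is a unit of $\Z[1/q]$. It is \emph{essential} if it is not $e$-removable. We call $E$ \emph{plain} if all its seams, if any, are $eg$-removable. We define a set of unordered pairs of cosets of $G$ by
$$
\SJ(\ba)=\Big\{\Big\{\gamma\frac{a_j}{e}G,\ \gamma\frac{a_{j+1}}{e}G\Big\}:\ \gamma\in\Gamma,\ j\text{ an essential seam}\Big\}.
$$
\end{defi}

\begin{theorem}\label{thm:main}
Let $E,F\in\M$. Then $E\sim F$ if and only if one of the following holds.

\emph{(i)} Both carpets are plain, \eqref{eq:spec} holds, and $\rho=1$ in case $\sigma\notin\Q$.

\emph{(ii)} Neither carpet is plain, $\bb$ is a permutation of $\ba$, $a_0=b_0$, and $\SJ(\ba)=\SJ(\bb)$.
\end{theorem}

The carpets classified in \cite{YZ} are plain. In the class left out of \cite{RXZ}, the theorem shows that the permutation property can fail only for plain carpets, and says exactly when it does.

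Yang and Zhang \cite{YZ} ask when a carpet is equivalent to its symbolic space, that is, to $\SD^{\mathbb N}$ with the metric $\max\{n^{-|x\wedge x'|},m^{-|y\wedge y'|}\}$. Here $|x\wedge x'|$ is the length of the longest common prefix.

\begin{cor}\label{cor:symb}
A carpet in $\M$ is Lipschitz equivalent to its symbolic space if and only if it is plain.
\end{cor}

\begin{example}
Let $m=5$ and $n\geq 6$. Every carpet with one of the following distribution sequences lies in $\M$.

(a) $(1,2,0,0,1)\not\sim(1,0,2,0,1)$, since only the second is plain. Thus the converse of Theorem A is false, whether or not $\sigma$ is rational.

(b) $(2,1,0,0,2)\sim(2,0,1,0,2)$ because $e=2$, and $(1,2,0,2,1)\sim(1,2,2,1,0)$ because $g=2$.

(c) $(1,2,0,1,1)\sim(1,2,1,0,1)$. Neither is plain, and both have $\SJ=\{\{2^i,2^{i+1}\}:i\ge0\}$.
\end{example}

Without vacant rows the order of the rows is far more rigid. For positive vectors $u,v$, let $u\otimes v=(u_0v_0,u_0v_1,\dots,u_1v_0,u_1v_1,\dots)$ be their Kronecker product. A \emph{switch} replaces $u\otimes v$ by $v\otimes u$.

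\begin{theorem}\label{thm:order}
Let $E=K(n,m,\SD)$ and $F=K(n,m,\SD')$ have no vacant rows. If $E\sim F$, then $\bb$ or its reversal is obtained from $\ba$ by finitely many switches. In particular, if $m$ is prime, then $\bb$ is $\ba$ or its reversal.
\end{theorem}

For prime $m$, this theorem and \cite{LLM} classify the totally disconnected, vertically separated carpets without vacant rows. We do not classify the other carpets outside $\M$.

\begin{remark}
Several of our tools have precedents. Lemma \ref{lem:max} is the maximality argument of \cite{CP,FM}. It was brought to carpets in \cite{RYZ}, as was the use of $p$-adic valuations. Rearrangements of trees appear in \cite{XX,LL,YZ}, product tangents of carpets in \cite{Mac}, polynomial weights in the coding of Markov chains \cite{MT}, and ideals as Lipschitz invariants in \cite{XX2}. Section \ref{sec:order} is related in spirit to Hochman's rigidity results for $\times m$-invariant measures \cite{Hoc}.
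\end{remark}

Section \ref{sec:model} introduces symbolic models. Section \ref{sec:match} shows how to rearrange their junctions, and Section \ref{sec:sparse} reduces a carpet to a sparse model. The two directions of Theorem \ref{thm:main} are proved in Sections \ref{sec:suff} and \ref{sec:nec}, and Theorem \ref{thm:order} in Section \ref{sec:order}.

\section{\textbf{Symbolic models of self-affine carpets}}\label{sec:model}

The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors. Our symbolic distances need not satisfy the triangle inequality; bi-Lipschitz maps between them are defined as usual.

\subsection{Patterns and junctions}
A \emph{pattern} is a sequence $\ba=(a_0,\dots,a_r)$ of non-negative integers with both zero and non-zero terms. We allow $r\ne m-1$. Seams are defined with $r$ in place of $m-1$. If there is a seam, we require $a_0=a_r=e$. Definition \ref{def:plain} then applies to patterns.

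The elements $j$ of $\SE=\{j:a_j>0\}$ are \emph{letters}, and $a_j$ is the \emph{value} of $j$. Let $Y_\ba=\SE^{\mathbb N}$. For a word $w$, let $[w]$ be its cylinder and $\Pi(w)$ the product of its values. Write $y|_k$ for the prefix of $y$ of length $k$, and $\Pi_k(y)=\Pi(y|_k)$.

For a word $w$ and a seam $j$, the pair $\{wjr^\infty,\ w(j+1)0^\infty\}$ is a \emph{junction}, with \emph{root} $w$ and \emph{rank} $|w|+1$. Its two elements are its \emph{ends}. Two distinct words of equal length are \emph{tied} if they are prefixes of the two ends of a junction. Let $t(y,y')$ be the supremum of those $t$ for which $y|_t$ and $y'|_t$ are equal or tied, and set
$$
d_\ba(y,y')=\max\{m^{-t(y,y')},\,n^{-|y\wedge y'|}\}.
$$
The \emph{model} of $\ba$ is
$$
X(\ba)=\{(x,y):\ y\in Y_\ba,\ x_k\in\{0,\dots,a_{y_k}-1\}\text{ for all }k\},
$$
with the distance $d=\max\{n^{-|x\wedge x'|},d_\ba(y,y')\}$.

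Suppose $\ba$ is the distribution sequence of a carpet, and let $\pi(y)=\sum y_km^{-k}$. Then
\begin{equation}\label{eq:height}
|\pi(y)-\pi(y')|\asymp m^{-t(y,y')}.
\end{equation}
Indeed, if $a_0a_{m-1}\neq0$, two words are tied exactly when their $m$-adic intervals are adjacent. Otherwise, words that differ before their last letter have disjoint intervals.

\subsection{Sparse patterns}
A pattern is \emph{sparse} if the pairs $\{j,j+1\}$, $j$ a seam, are disjoint from one another and from $\{0,r\}$. A letter outside all these pairs and outside $\{0,r\}$ is \emph{spare}. In a sparse pattern each word is tied to at most one other word. A word ending in $0r$ or in a spare letter is tied to none.

Let $\ba$ be sparse. Two tied words of length $t$ are \emph{linked} if their junction has rank greater than $\sigma t$. A \emph{cell} of length $t$ is either the union of the cylinders of two linked words of length $t$, or the cylinder of an unlinked word of length $t$. Cells form nested partitions of $Y_\ba$. Moreover $d_\ba(y,y')\asymp m^{-t}$, where $t$ is the greatest length of a cell containing $y$ and $y'$.

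Put $\ell(k)=\lceil k/\sigma\rceil$. A cell of length $\ell(k)$ determines $y|_k$. A \emph{unit of level $k$} is a subset of $X(\ba)$ obtained by prescribing such a cell and $x|_k$. It has one or two words of length $\ell(k)$, and is \emph{single} if it has one. Units form nested partitions, with diameters $\lesssim n^{-k}$ and mutual distances $\gtrsim n^{-k}$. Hence $X(\ba)$ is equivalent to the boundary of the tree of units. Here the boundary $\partial T$ of a rooted tree $T$ is its set of rays, two rays being at distance $n^{-k}$ if their last common vertex has level $k$.

\subsection{Lifting maps}
Consider two sequences of positive integers $(P_k)$ and $(P_k')$, in each of which every term divides the next. They \emph{interlace} if $P_k\mid P'_{k+C}$ and $P'_k\mid P_{k+C}$ for some $C$ and all $k$. For families of sequences we always require a common $C$.

Let $T\to B$ be a map of rooted trees which sends the root to the root, and the children of each vertex onto the children of its image. Define $P(\text{root})=1$. If $v$ has parent $u$, let $P(v)/P(u)$ be the number of children of $u$ with the same image as $v$.

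\begin{lemma}\label{lem:tower}
Let $T\to B$ and $T'\to B$ be two such maps. Suppose that the sequences of values of $P$ along rays of $T$ and $T'$ interlace whenever the rays have the same image. Then there is a bi-Lipschitz bijection $\partial T\to\partial T'$ commuting with the maps to $\partial B$.
\end{lemma}

\begin{proof}
Assign inductively to each vertex $v$ a residue class modulo $P(v)$, so that the children of $u$ with a given image partition the class of $u$. The classes of the vertices of $T$ over a given vertex of $B$ then partition $\Z$, and likewise for $T'$.

Let $(v_k)$ be a ray of $T$ over $(\beta_k)$. The class of $v_{k+C}$ meets the class of some $v'_k\in T'$ over $\beta_k$. By divisibility it is contained in that class. So $v'_k$ is unique, and $(v'_k)$ is a ray. The symmetric construction gives the inverse map. Both maps have Lipschitz constant at most $n^C$.
\end{proof}

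\begin{cor}\label{cor:lift}
Let $\bb$ be sparse and let $\theta:(Y_\ba,d_\ba)\to(Y_\bb,d_\bb)$ be a bi-Lipschitz bijection such that $\Pi_k(y)$ and $\Pi_k(\theta y)$ interlace. Then there is a bi-Lipschitz bijection $X(\ba)\to X(\bb)$ which acts on the second coordinate by $\theta$.
\end{cor}

\begin{proof}
For $C$ large, the cell of length $\ell(k)+C$ containing $\theta y$ determines $y|_{k+1}$ and $(\theta y)|_{k+1}$. Let $B$ be the tree of these cells, $k\geq0$, with a root added. Both models are equivalent to boundaries of trees whose vertices are pairs (cell, $x|_k$). Along their rays, $P$ equals $\Pi_k(y)$ and $\Pi_k(\theta y)$ respectively. Apply Lemma \ref{lem:tower}.
\end{proof}

\section{\textbf{Rearranging junctions}}\label{sec:match}

In this section all patterns have seams. For a word $w$ put $\gamma(w)=\Pi(w)/e^{|w|}\in\Gamma$. For an end $\xi$, let $\gamma(\xi)$ be the eventual value of $\gamma(\xi|_k)$. The \emph{type} of a junction $\{\xi_1,\xi_2\}$ is $\{\gamma(\xi_1)G,\gamma(\xi_2)G\}$. Thus $\SJ(\ba)$ is the set of types of the junctions at essential seams.

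Fix a homomorphism $\chi:\Q_{>0}\to\mathbb R_{>0}$ whose values at the primes are algebraically independent. The numbers $\chi(\gamma)$ are then linearly independent over $\Q$. We write $\preceq$ for the coefficientwise order on their linear combinations. Put
$$
Z=\sum_{j\in\SE}\chi(a_j/e),\qquad \nu_j=\chi(a_j/e)/Z,
$$
and let $\nu$ be the Bernoulli measure on $Y_\ba$ with weights $\nu_j$. Note that $\nu_0=\nu_r=1/Z$ and $2\preceq Z$. Padding a word with the letters $0$ and $r$ gives the following fact.
\begin{itemize}
\item[(P)] For each $\gamma\in\Gamma$, the number of words $w$ of length $q$ with $\gamma(w)=\gamma$ tends to infinity with $q$.
\end{itemize}

A set \emph{splits} a junction if it contains exactly one of its ends. A clopen set is \emph{free} if it splits no junction and contains neither $0^\infty$ nor $r^\infty$. If $V$ is free, then so is $wV$ for every word $w$. Fix a zero term of $\ba$, and let $H$ be the set of sequences whose first letter precedes its position. Then $H$ splits no junction, $0^\infty\in H$ and $r^\infty\in H^c$.

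\begin{lemma}\label{lem:free}
For all large $q$ there are free sets of measures $Z^{-q}\nu(H)$ and $Z^{-q}\nu(H^c)$.
\end{lemma}

\begin{proof}
Let $R$ be the ring generated by the $\nu_j$, and $R^+$ the set of finite sums of measures of cylinders. Put $z=\nu(H)$. For consecutive letters $j<j^+$ of $\SE$, the set $jH^c\cup j^+H$ is free. If $j_*$ is the last letter before the chosen zero, then $j_*H^c$ and $j_*^+H$ are separately free, and we list them separately. We obtain disjoint free sets $V_i$ whose union is the complement of $0H\cup rH^c$. So their measures $f_i$ satisfy $\sum f_i=1-\nu_0$.

We claim that the $f_i$ generate the unit ideal of $R$. Otherwise they all vanish in a field which is a quotient of $R$. In that field
$$
\nu_0=\nu_r=1,\qquad \nu_j(1-z)+\nu_{j^+}z=0,\qquad \nu_{j_*}(1-z)=0.
$$
If $z=1$, the middle relation gives $\nu_r=0$. If $z\ne1$, it gives $\nu_j\ne0$ for all $j$ by induction, against the last relation. The claim follows.

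Write $1=\sum h_if_i$ with $h_i\in R$. For every $k\geq1$,
$$
1=\sum_i\big(1+\nu_0+\dots+\nu_0^{k-1}+\nu_0^kh_i\big)f_i.
$$
For large $k$ we have $1+\nu_0^kh_i\in R^+$. Indeed, the negative terms $\nu_0^k\nu([w])$ are the measures of disjoint cylinders $[ow]$ with distinct $o\in\{0,r\}^k$, and the complement of these cylinders is clopen. Hence $1$, and therefore also $z$ and $1-z$, are finite sums of terms $\nu(wV_i)$. Prefixing the sets $wV_i$ by distinct words of $\{0,r\}^q$ makes them disjoint and multiplies their measures by $Z^{-q}$.
\end{proof}

\begin{prop}\label{prop:match}
Let $\ba$ and $\bb$ have the same non-zero terms with the same multiplicities, the same first term $e$, and the same set of junction types. Then there is a bijection $\theta:Y_\ba\to Y_\bb$ such that

\emph{(i)} $|\theta y\wedge\theta y'|=|y\wedge y'|+O(1)$ and $t(\theta y,\theta y')=t(y,y')+O(1)$;

\emph{(ii)} $\Pi_k(y)$ and $\Pi_k(\theta y)$ interlace.
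\end{prop}

\begin{proof}
The two patterns have the same $\Gamma$ and $Z$. We write $\nu$ for both measures. Let $\kappa$ bound their numbers of seams. For a union $A$ of cylinders of length $k$, put
$$
W_k(A)=Z^k\nu(A)=\sum_{[v]\subset A,\ |v|=k}\chi(\gamma(v)),\qquad
R_k(A)=\sum_{J}\chi\big(\gamma(\text{root of }J)\big),
$$
where $J$ runs over the junctions of rank at most $k$ with both ends in $A$. Since $1+Z+\dots+Z^{i-1}\preceq Z^i$, we have
\begin{equation}\label{eq:R}
R_k([w])\preceq\kappa W_k([w])\qquad(|w|\le k).
\end{equation}

For each junction $J_0$ with empty root in either pattern, fix a junction $J_0^*$ of the same type in the other pattern. Pair their ends so that the ratios of the $\gamma$-values of paired ends lie in $G$. Let $G_0\subset G$ be the finite set of these ratios and their inverses.

Let $L$ be a large integer, chosen below. A \emph{scheme of order $h$ in $Y_\ba$} is a partition $\{A_w\}$ of $Y_\ba$, indexed by the words of length $h$ of $\bb$, with the following properties.
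\begin{itemize}
\item[(S1)] $A_w$ is a union of cylinders of length $h+L$, and $\nu(A_w)=\nu([w])$.
\item[(S2)] The junctions of $\ba$ split by the partition are matched bijectively, end to end, with the junctions of $\bb$ of rank at most $h$. An end in $A_w$ is matched with an end in $[w]$, and the ratio of their $\gamma$-values lies in $G_0$.
\item[(S3)] $R_{h+L}(A_w)\preceq3\kappa W_{h+L}(A_w)$.
\end{itemize}
The trivial partition is a scheme of order $0$. From a scheme of order $h$ we shall construct a scheme $\{B_v\}$ of order $k=h+L$ in $Y_\bb$, with the roles of the patterns exchanged. It will extend the matching, and satisfy $B_v\subset[w]$ whenever $[v]\subset A_w$.

\smallskip
\emph{Step 1: a list of ends.} Fix $w$. By (S1), $W_k(A_w)=W_k([w])$. So there is a $\gamma$-preserving bijection $v\mapsto v'$ from the words of length $k$ in $A_w$ to those in $[w]$. We list certain ends in $[w]$, and give each a \emph{destination} $v$.

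(a) List every end in $[w]$ of a junction of rank at most $h$. Its destination is the $v$ whose cylinder contains its partner.

(b) By \eqref{eq:R}, each junction of rank at most $k$ inside $[w]$ can be assigned a word $v$ with the $\gamma$-value of its root, each $v$ being used at most $\kappa$ times. List both its ends, with destination $v$.

(c) By (S3), each junction $J$ of rank at most $k$ inside $A_w$ can be assigned a word $u$ of length $k$ in $A_w$ with the $\gamma$-value of its root, each $u$ being used at most $3\kappa$ times. Let $J_0$ be $J$ with its root deleted. Match $J$ with $u'oJ_0^*$, where $o$ is a word of length $3\kappa$ with $\gamma(o)=1$, chosen differently for different $J$ with the same $u$. List both ends of $u'oJ_0^*$. The destination of each is the $v$ whose cylinder contains its partner.

Call $u$ the \emph{source} of a listed end $\xi$ if $\xi\in[u']$. A cylinder $[v]$ of length $k$ contains at most two ends of junctions of rank at most $k$, and these have $\gamma$-value $\gamma(v)$. So each word is the source of at most $2+6\kappa$ listed ends, and the destination of at most $2+2\kappa$. If $\xi$ has source $u$ and destination $v$, then $\gamma(\xi)/\gamma(u)$ and $\gamma(\xi)/\gamma(v)$ lie in a finite set $\Gamma_0\subset\Gamma$. Each listed end is constant beyond position $k+O(1)$. These bounds and $\Gamma_0$ do not depend on $h$, $w$ or $L$.

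\smallskip
\emph{Step 2: exchanges.} Fix $q_0$ for which Lemma \ref{lem:free} holds in both patterns, and fix the free sets it provides. Let $q>q_0$ be large. For a listed end $\xi$, let $C_\xi$ be whichever of $\xi|_{k+q}H$ and $\xi|_{k+q}H^c$ contains $\xi$. The only junction split by $C_\xi$ is that of $\xi$.

Let $v$ be the destination of $\xi$. By (P), we can choose an extension $s_\xi$ of $v'$ of length $k+q-q_0$ with $\gamma(s_\xi)=\gamma(\xi)$. For $q$ large we can do this so that all the cylinders $[s_\xi]$ and $[\xi|_{k+q}]$ are pairwise disjoint. By Lemma \ref{lem:free}, $[s_\xi]$ contains a free set $V_\xi$ with $\nu(V_\xi)=\nu(C_\xi)$.

Start with $B_v=[v']$. For each listed $\xi$, with source $u$ and destination $v$, move $C_\xi$ from $B_u$ to $B_v$, and move $V_\xi$ from $B_v$ to $B_u$. Measures are unchanged. Each listed end now lies at its destination. An unlisted junction has rank greater than $k$ and is split by no $C_\xi$ or $V_\xi$, so it is not split by the new partition. Hence the split junctions are exactly those in (a) and (c), and (S2) holds.

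\smallskip
\emph{Step 3: the estimate (S3).} A junction inside $B_v$ is of one of three kinds. It may come from (b); these contribute at most $\kappa\chi(\gamma(v))\preceq\kappa W_{k+L}([v'])$. It may lie inside $[v']$. Or it may lie inside a cylinder $[s]$, with $s=s_\xi$ or $s=\xi|_{k+q}$, from which a set was moved to $B_v$.

The number of such $s$ is bounded, and each has $\gamma(s)\in\gamma(v)\Gamma_0$ and $|s|\ge k+q-q_0$. By (P), for $q$ large the coefficient of $\chi(\gamma(s)/\gamma(v))$ in $Z^{|s|-k}$ exceeds the number of such $s$. Therefore $\sum_sW_{k+L}([s])\preceq W_{k+L}([v'])$. Now \eqref{eq:R} gives
$$
R_{k+L}(B_v)\preceq3\kappa W_{k+L}([v'])=3\kappa W_{k+L}(B_v).
$$
The choice of $q$ does not depend on $L$, and can be made for both directions at once. We now fix $L$ so large that all $C_\xi$ and $V_\xi$ are unions of cylinders of length $k+L$. Then (S1) holds too.

\smallskip
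\emph{Step 4: the limit.} Iterating, we obtain schemes of orders $0,L,2L,\dots$, alternately in the two spaces. They are nested, so they define a bijection $\theta$ with $\theta(A_w)=[w]$ and $\theta([v])=B_v$. By (S1), $\theta$ changes $|y\wedge y'|$ by a bounded amount. Every junction is eventually matched and stays matched, so $\theta$ maps the junctions of $\ba$ onto those of $\bb$. These two facts give (i).

If $y\in A_w$ and $v=y|_{h+L}$, then $\Pi(v)=\Pi(v')$ is divisible by $\Pi(w)=\Pi_h(\theta y)$. This and the symmetric statement give (ii).
\end{proof}

\section{\textbf{Reduction to sparse patterns}}\label{sec:sparse}

Let $E\in\M$. Since $E$ contains no segment, $a_j<n$ for all $j$. We first undo the horizontal contacts in $E$, and then the vertical ones.

\begin{lemma}\label{lem:horiz}
There is a surjection $\psi:X(\ba)\to E$ such that, for $z=(x,y)$ and $z'=(x',y')$,
\begin{equation}\label{eq:psi}
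d(z,z')\asymp|\psi z-\psi z'|+n^{-|y\wedge y'|},\qquad m^{-t(y,y')}\lesssim|\psi z-\psi z'|.
\end{equation}
\end{lemma}

\begin{proof}
For a word $w$ of length $k$, consider the closed $n$-adic intervals with digits $i_1\dots i_k$ such that $(i_l,w_l)\in\SD$ for all $l$. Call a maximal chain of adjacent ones a \emph{cluster}. For each letter $j$, fix $i(j)\in\{0,\dots,n-1\}$ with $(i(j),j)\notin\SD$. Because of these omitted digits, a cluster has at most $2n$ intervals.

Let $I_1,\dots,I_q$ be a cluster for $w$, listed from left to right. Among the intervals for $wj$, declare the \emph{new children} of $I_l$ to be the children of $I_l$ with last digit greater than $i(j)$, together with the children of $I_{l+1}$ with last digit less than $i(j)$. Indices are taken modulo $q$. Each $I_l$ has $a_j$ new children, which we label $0,\dots,a_j-1$. All intervals of a cluster for $wj$ have the same new parent, and this parent belongs to the cluster containing them.

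A point $(x,y)\in X(\ba)$ selects intervals by following the labels $x_k$. Their clusters shrink to a point $u$, and we put $\psi(x,y)=(u,\pi(y))$. Conversely, the cluster for $y|_{k+1}$ containing $u$ determines the $k$-th selected interval, as its new parent, and hence determines $x|_k$. Applying this rule to a coded point of $E$ shows that $\psi$ is onto.

If $y|_{k+1}=y'|_{k+1}$ and $|u-u'|<n^{-k-1}$, then $x|_k=x'|_k$. If $y|_k=y'|_k$ and $x|_k=x'|_k$, then $|u-u'|\le2n^{1-k}$. With \eqref{eq:height}, this proves \eqref{eq:psi}.
\end{proof}

Replacing the iterated function system by its $l$-th iterate does not change $E$, $\sigma$, $\Gamma$, the set of seam ratios, or the set of junction types. It replaces $e$ and $\rho$ by $e^l$ and $\rho^l$. It replaces $g$ by $g^l$, by Gauss's lemma, since $g$ is the content of the polynomial $\sum_{j\in\SE}\chi(a_j)$. So we may pass to a common iterate when proving Theorem \ref{thm:main}.

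Suppose that $E$ has a seam. By (P), for all large $l$ we can reorder the non-zero terms of the iterated sequence, and insert zeros, to obtain a sparse pattern $\hat\ba$ with the following properties.
\begin{itemize}
\item Its first and last terms are $e^l$.
\item It has one seam with values $(e^{l-1}a_j,e^{l-1}a_{j+1})$ for each original seam $j$, and no other seams.
\item It has at least three spare letters with $\gamma$-value $1$. For each number $\delta_j^{\pm1}$ that lies in $\Gamma$, it has a spare letter with that $\gamma$-value.
\end{itemize}
The pattern $\hat\ba$ has the same junction types as $\ba$. From now on $n,m,\ba,e,g$ refer to the iterate. If $E$ has no seam, put $\hat\ba=\ba$.

\begin{prop}\label{prop:model}
$E\sim X(\hat\ba)$.
\end{prop}

\begin{proof}
If there is no seam, then $t(y,y')=|y\wedge y'|$, and $\psi$ is bi-Lipschitz by \eqref{eq:psi}. Suppose there is a seam. By Proposition \ref{prop:match} and Corollary \ref{cor:lift}, we may regard $\psi$ as defined on $X(\hat\ba)$, and \eqref{eq:psi} still holds.

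Fix a small $\epsilon>0$. Call two distinct units of level $k$ \emph{neighbours} if their images under $\psi$ are at distance at most $\epsilon n^{-k}$. Call the classes of the equivalence relation so generated \emph{groups}. The parents of the units in a group lie in one group.

By \cite[Lemma 5.2]{RYZ}, each connected component of the union of the approximate squares of rank $k$ of $E$ contains a bounded number of them. So a chain in $E$ with steps $\lesssim n^{-k}$ has diameter $\lesssim n^{-k}$. The images of the groups therefore form nested partitions of $E$, with diameters $\lesssim n^{-k}$ and mutual distances at least $\epsilon n^{-k}$. Thus $E$ is equivalent to the boundary of the tree of groups.

By \eqref{eq:psi}, for $\epsilon$ small there is $C$ with the following property. Points in distinct units of level $k$ whose images are $\epsilon n^{-k}$-close satisfy $|y\wedge y'|<k+C$ and $t(y,y')\ge\ell(k)$. For large $k$, their words are thus tied by a junction of rank at most $k+C$. Call a unit of level $k$ \emph{special} if its words have only the letters $0$ and $r$ in the positions of $(k+C,\ell(k)]$. We have shown that a group with more than one unit consists of special units, and involves only two words. By \eqref{eq:psi}, the points of the group with a given word form a set of diameter $\lesssim n^{-k}$. So a group has at most $C_1$ units, for some constant $C_1$.

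Choose $L\geq C$ with $(3/2)^L\geq2C_1n^C$. Then choose $k_0$ with $\ell(k)\ge k+L+C$ for all $k\ge k_0$. In both trees keep only the root and the levels $k_0,k_0+L,\dots$; this does not affect the boundaries up to equivalence.

Let $\mathcal U$ be a group of level $k$ with more than one unit, and fix $Q\in\mathcal U$. Put $\Delta=\ell(k+L)-\ell(k)\ge L$. The units of $\mathcal U$ have at most $2C_1n^Ce^{L-C}2^\Delta$ special children in total. The unit $Q$ has at least $e^{L-C}3^\Delta$ children whose last $\Delta$ letters are spare and of value $e$, and each of these forms a group by itself. Children of both kinds are single, and all their letters in the positions of $(k+L,\ell(k+L)]$ have value $e$. So the subtrees below them are all isomorphic.

Exchange each special child of a unit of $\mathcal U\setminus\{Q\}$ with a different child of $Q$ of the second kind. Do this for all such groups. Every vertex keeps the same number of children of each original isomorphism type. So, level by level, the new tree is isomorphic to the tree of units.

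In the new tree all units of a group have the same parent, and this parent lies in the parent group. Sending a ray to its sequence of groups is therefore a bijection onto the boundary of the tree of groups. Its inverse takes the new parents of the groups. Both maps are Lipschitz.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}: sufficiency}}\label{sec:suff}

\begin{lemma}\label{lem:remove}
Let $q\ge1$, and let $\check\ba$ be obtained from $\hat\ba$ by inserting a zero into every $eq$-removable seam. There are a bi-Lipschitz bijection $\theta:Y_{\hat\ba}\to Y_{\check\ba}$ and a constant $C$ such that, for all $y$ and $k$,
\begin{equation}\label{eq:div}
\Pi_k(y)\mid q^C\,\Pi_{k+C}(\theta y),\qquad \Pi_k(\theta y)\mid q^C\,\Pi_{k+C}(y).
\end{equation}
\end{lemma}

\begin{proof}
Identify the letters of the two patterns. Call a link \emph{weak} if it comes from an $eq$-removable seam, and \emph{strong} otherwise. The links of $\check\ba$ are the strong ones.

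We modify the tree of words. Suppose that $u$ and $u'$ are weakly linked and have linked children $u\beta$ and $u'\alpha$, where $\{\alpha,\beta\}=\{0,r\}$. Order them so that $\delta=\gamma(u')/\gamma(u)\in\Gamma$, and take a spare letter $s$ with $\gamma(s)=\delta$. Declare $u'\alpha$ to be the $s$-child of $u$, and $us$ to be the $\alpha$-child of $u'$. Do this for all such pairs. In the new tree, weakly linked words have the same parent. The new parent of any word is equal or weakly linked to its old parent.

Let $\Theta(v)$ be the address of $v$ in the new tree. Then $\Theta$ is a length-preserving bijection of words. It preserves $\Pi$, since $\Pi(u'\alpha)=\Pi(us)$. At a remaining seam $j$ we have
$$
\Theta(wjr^i)=\Theta(w)jr^i,\qquad \Theta(w(j+1)0^i)=\Theta(w)(j+1)0^i.
$$
So $\Theta$ and $\Theta^{-1}$ preserve strong links.

For $y\in Y_{\hat\ba}$, let $v_k$ be the new parent of $y|_{k+1}$. The $v_k$ form a ray of the new tree. Every ray arises from exactly one $y$, namely the point to which the cells of its vertices shrink. Put $\theta y=\lim\Theta(v_k)$. If $y,y'$ share a cell of length $k+1$, then $v_k,v'_k$ are equal or strongly linked. Conversely, if $v_k,v_k'$ are equal or strongly linked, then $y,y'$ share a cell of length $k$. So $\theta$ is bi-Lipschitz.

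The ratios $\Delta_k=\Pi_k(\theta y)/\Pi_k(y)$ lie in a finite set of units of $\Z[1/(eq)]$. Choose $C$ so that all the numbers $(eq)^C\Delta_k^{\pm1}$ are integers. If $\Delta_i=1$ for some $i\in[k,k+C]$, then \eqref{eq:div} is clear. Otherwise all the words $y|_{i+1}$, $i\in[k,k+C]$, were moved. If $y_{i+1}$ is spare then $\Delta_{i+1}=1$, so $y_{k+1},\dots,y_{k+C}\in\{0,r\}$. Hence $\Pi_{k+C}(y)=e^C\Pi_k(y)$, and \eqref{eq:div} follows from the choice of $C$.
\end{proof}

\begin{proof}[\textbf{Proof of sufficiency in Theorem \ref{thm:main}}]
Assume (ii), and apply Lemma \ref{lem:remove} with $q=1$. By Proposition \ref{prop:model} and Corollary \ref{cor:lift}, $E\sim X(\check\ba)$ and $F\sim X(\check\bb)$. The sets of junction types of $\check\ba$ and $\check\bb$ are $\SJ(\ba)$ and $\SJ(\bb)$, which coincide. Proposition \ref{prop:match} and Corollary \ref{cor:lift} give $X(\check\ba)\sim X(\check\bb)$.

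Assume (i), and put $g'=\gcd(M_1',M_2',\dots)=\rho^\sigma g$. Apply Lemma \ref{lem:remove} with $q=g$ for $E$ and $q=g'$ for $F$. We obtain maps $\theta,\theta'$ onto the spaces of patterns without seams. (If there was no seam, use the identity.) As in Corollary \ref{cor:lift}, $X(\hat\ba)$ is equivalent to the boundary of the tree $T$ with vertices $((\theta y)|_{\ell(k)+C},x|_k)$, where the first entry determines $y|_{k+1}$. Define $T'$ for $X(\hat\bb)$ in the same way, with the same $C$.

Take an alphabet with $M_i/g=M'_i/g'$ symbols of the $i$-th kind. Map the letters of value $a_i^*$ onto these symbols $g$-to-one, and the letters of value $b_i^*$ onto them $g'$-to-one. This maps $T$ and $T'$ to the tree $B$ of words of lengths $\ell(k)+C$ in the new alphabet.

Along a ray of $T$ we have $P=g^{\ell(k)+C}\Pi_k(y)$. By \eqref{eq:div}, this interlaces with $P_k=g^{\ell(k)}\Pi_k(\theta y)$. The corresponding sequence for a ray of $T'$ with the same image is
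$$
(g')^{\ell(k)}\Pi_k(\theta'y')=\rho^{\sigma\ell(k)-k}P_k.
$$
It equals $P_k$ for all $k$ if $\rho=1$, and for all multiples $k$ of the numerator of $\sigma$ if $\sigma\in\Q$. In both cases the two sequences interlace. Lemma \ref{lem:tower} and Proposition \ref{prop:model} give $E\sim F$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}: necessity}}\label{sec:nec}

Most of this section is devoted to the following statement.

\begin{prop}\label{prop:nec}
Let $\ba,\bb$ be sparse patterns satisfying \eqref{eq:spec}, with $\sigma\in\Q$ or $\rho=1$. Suppose that $\ba$ is not plain and that $f:X(\ba)\to X(\bb)$ is a bi-Lipschitz bijection. Then $\bb$ has a seam, $\rho=1$, $b_0=a_0$ and $\SJ(\bb)=\SJ(\ba)$.
\end{prop}

The symbols $e,\Gamma,G,Z$ refer to $\ba$. For a word $w$ of $\bb$ we put $\gamma(w)=\Pi(w)(\rho/e)^{|w|}\in\Gamma$. Let $\nu'$ be the Bernoulli measure on $Y_\bb$ with $\nu'([w])=\chi(\gamma(w))/(Z')^{|w|}$, where $Z'=\rho^\sigma Z=(g'/g)Z$.

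\subsection{Tangent maps}
We identify a vertex of a tree with the set of rays through it.

\begin{lemma}\label{lem:max}
Let $\phi:O\to O'$ be a bi-Lipschitz bijection between non-empty clopen subsets of the boundaries of two trees of bounded degree. Let $\lambda,\lambda'$ be measures on the boundaries for which the child-to-parent mass ratios take finitely many positive values.

\emph{(i)} The ratio $\lambda'(\phi U)/\lambda'(U')$ takes finitely many values, where $U\subset O$ and $U'$ are vertices of the same level and $U'$ meets $\phi U$.

\emph{(ii)} If $\lambda'\circ\phi\lesssim\lambda$, then $\lambda'\circ\phi$ is a constant multiple of $\lambda$ on some vertex.
\end{lemma}

\begin{proof}
If $U$ has large level $k$, then $\phi U$ is a union of vertices of level $k+C$ inside one vertex of level $k-C$, which also contains $U'$. This gives (i).

By (i), the child-to-parent ratios of $\tau(U)=\lambda'(\phi U)/\lambda(U)$ take finitely many values. Choose $\epsilon>0$ so that none lies in $(1,1+\epsilon]$, and choose $U$ with $(1+\epsilon)\tau(U)>\sup\tau$. No child of $U$ has a larger value of $\tau$. Since $\tau(U)$ is a weighted mean of the values at the children, they all equal $\tau(U)$. Induction gives (ii).
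\end{proof}

Let $c=(c_k)$ be a sequence of values of $\ba$. Give $\Sigma(c)=\prod_k\{0,\dots,c_k-1\}$ the metric $n^{-|x\wedge x'|}$ and the uniform product measure $\eta$. Let $\overline Y_\ba$ be $Y_\ba$ with the two ends of each junction identified, and with the distance $m^{-t(y,y')}$.

A \emph{unit} of level $k$ of $\Sigma(c)\times\overline Y_\ba$ is given by $x|_k$ together with either a pair of tied words of length $\ell(k)$, or one untied word of length $\ell(k)$. In the second case it is \emph{single}. Put $\lambda=\eta\times\nu$. For $\bb$ we use the same notation with primes.

Let $\Omega$ be the set of pairs of sequences $(c,c')$ with the following property. For every $M$ there are units $U\subset X(\ba)$ of arbitrarily large level $k$ such that the letters in positions $k+1,\dots,k+M$ have the values $c_1,\dots,c_M$ throughout $U$, and the values $c'_1,\dots,c'_M$ throughout $f(U)$.

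Every unit has a single grandchild. So at every large level $k$ there is a single unit whose image lies in a single unit of level $k-O(1)$. Since $\ell(k)-k\to\infty$, compactness gives $\Omega\ne\emptyset$.

\begin{lemma}\label{lem:tangent}
Let $(c,c')\in\Omega$. After deleting finitely many initial terms from $c$ and from $c'$, there is a bi-Lipschitz bijection $\phi$ between non-empty clopen sets $O\subset\Sigma(c)\times\overline Y_\ba$ and $O'\subset\Sigma(c')\times\overline Y_\bb$ with the following properties.

\emph{(i)} $\lambda'\circ\phi=\tau\lambda$ on $O$, for a constant $\tau$.

\emph{(ii)} Suppose $\phi(x,y)=(x',y')$, where neither $y$ nor $y'$ is an end. Then the value sequences of $y$ and $y'$ form a pair in $\Omega$, after deleting finitely many initial terms.
\end{lemma}

\begin{proof}
Take units $U_i$ of levels $k_i\to\infty$ as in the definition of $\Omega$, with $M=i$. For suitable constants $l'\le l$, there are single units $Q'_i\subset f(U_i)$ of level $k_i+l'$ and $Q_i\subset f^{-1}(Q'_i)$ of level $k_i+l$. Delete $l$ terms from $c$ and $l'$ terms from $c'$.

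Describe the descendants of $Q_i$ by the digits they add to those of $Q_i$. Fix a depth $t$, and let $i$ be large. Then all ties among the added words are links. So the descendants of depth $t$ are given by a cylinder of length $t$ in $\Sigma(c)$ and a word, up to ties, of length $\ell(k_i+l+t)-\ell(k_i+l)=\ell(t)+O(1)$. The same holds for $Q'_i$. Pass to a diagonal subsequence along which these lengths stabilize at each depth, as does the relation ``$f(V)$ meets $V'$'' between descendants.

The set $f(Q_i)$ is a union of descendants of $Q'_i$ of bounded depth. Both $f$ and $f^{-1}$ send descendants of depth $t+C$ into descendants of depth $t$. So the limit relation defines a bi-Lipschitz bijection $\phi$ of $\Sigma(c)\times\overline Y_\ba$ onto a clopen subset of $\Sigma(c')\times\overline Y_\bb$.

We prove (ii). Given $M$, choose units $V\ni(x,y)$ and $V'\supset\phi(V)$ of the limit trees so deep that the first $M$ letters are constant on each. This is possible because $y$ and $y'$ are not ends. For large $i$, the corresponding descendants satisfy $f(V_i)\subset V'_i$. We may assume that $s=\ell(k_i+l)-\ell(k_i+l')$ is constant. Units of level $\ell(k_i+l)$ inside $V_i$ then show that the value sequence of $y$, and that of $y'$ with $s$ terms deleted, form a pair in $\Omega$.

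We obtain (i) by restricting $\phi$ twice. Let $\mu$ be the measure on $X(\ba)$ which gives equal mass to all choices of $(x|_k,y|_k)$, and define $\mu'$ likewise. For a clopen set $A$ and large $k$, the proportion of the units of level $k$ that lie in $A$ is comparable to $\mu(A)$. Hence $\mu'\circ f\asymp\mu$; this is the counting argument of \cite[Theorem 1.1]{RYZ}.

The normalized restriction of $\mu$ to $Q_i$ becomes in the limit the product $\lambda_0$ of $\eta$ and the Bernoulli measure with weights proportional to $a_j$. So $\lambda'_0\circ\phi\asymp\lambda_0$. By Lemma \ref{lem:max}(ii), these two measures are proportional on some unit $O_0$.

Let $U\subset O_0$ and $U'$ be units of level $k$ such that $U'$ meets $\phi U$, and let $w,w'$ be words of $U,U'$. By Lemma \ref{lem:max}(i), $\lambda_0'(U')/\lambda_0(U)$ lies in a fixed finite set. Up to a factor from a finite set, $\lambda_0(U)$ is $\gamma(w)$ times a rational number depending only on $k$; the same holds for $U'$. Hence $\gamma(w')/\gamma(w)\in\beta_kS$, where $S\subset\Q_{>0}$ is finite and $\beta_k\in\Q_{>0}$ depends only on $k$.

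Applying $\chi$, we see that $\lambda'(\phi U)/\lambda(U)$ is comparable to a number depending only on $k$. Summing over $U\subset O_0$ shows that this number is comparable to $1$. A second application of Lemma \ref{lem:max}(ii) gives $O$.
\end{proof}

\subsection{Two consequences of measure preservation}
Write a non-empty clopen set $A$ as a union of units of one level, and let $I(A)=\bigcup\gamma(w)\Gamma$, where $w$ runs over their words. This does not depend on the level, because both patterns have a letter with $\gamma$-value $1$. Call $I(A)$ \emph{principal} if it has the form $\gamma\Gamma$.

\begin{lemma}\label{lem:ideal}
There is $\omega\in\Q_{>0}$ such that $I(\phi A)=\omega I(A)$ for every non-empty clopen set $A\subset O$.
\end{lemma}

\begin{proof}
We have $\lambda'(\phi A)\lambda(B)=\lambda'(\phi B)\lambda(A)$. After clearing the powers of $Z$, each factor is a combination of the numbers $\chi(\gamma(w))$ with positive rational coefficients. Comparing the terms that occur gives
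$$
I(\phi A)I(B)=I(\phi B)I(A).
$$
Choose $A$ and $\phi B$ to be single units, so that the right side has the form $\gamma\Gamma$. Write $\gamma=\alpha\beta$ with $\alpha\in I(\phi A)$ and $\beta\in I(B)$. Then $\alpha I(B)\subset\alpha\beta\Gamma$, so $I(B)=\beta\Gamma$. Now keep this $B$ and let $A$ vary.
\end{proof}

Let $v_p$ be the $p$-adic valuation. Two sequences $c,c'$ are \emph{$p$-matched} if there are integers $t$ and $C$ such that
\begin{equation}\label{eq:matched}
v_p(c_1\cdots c_{k-C})+t\le v_p(c'_1\cdots c'_k)\le v_p(c_1\cdots c_{k+C})+t\qquad(k\ge C).
\end{equation}
This relation is symmetric, and is not affected by deleting initial terms. Call $p$ \emph{good} if every pair in $\Omega$ is $p$-matched.

\begin{lemma}\label{lem:good}
Every prime $p\nmid eg$ is good.
\end{lemma}

\begin{proof}
First, $p\nmid g'$. This is clear if $\rho=1$. If $\sigma\in\Q$, then $v_p(g')=\sigma v_p(\rho)\le0$, because $e/\rho$ is an integer.

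By Gauss's lemma, $v_p$ extends to a valuation of the field generated by the values of $\chi$, the valuation of a polynomial being the least valuation of its coefficients. Then $v_p(Z)=v_p(Z')=0$. So the measure of a single unit of level $k$ has valuation $-v_p(c_1\cdots c_k)$, and the measure of any union of units of level $k$ has at least this valuation.

The image of a single unit of level $k$ in $O$ is a union of units of level $k+C$. Therefore
$$
v_p(\tau)-v_p(c_1\cdots c_k)\ge-v_p(c'_1\cdots c'_{k+C}).
$$
This and the corresponding inequality for $\phi^{-1}$ give \eqref{eq:matched}.
\end{proof}

\subsection{Junction lines}
The \emph{line} of a junction $J$ is the set $\Sigma(c)\times\{J\}$. Lines are closed, nowhere dense and pairwise disjoint. Hence Lemma \ref{lem:tangent}(ii) applies on a residual subset of $O$. At each point of this subset, the value sequences of $y$ and $y'$ are $p$-matched for all good $p$. Only finitely many primes divide the values. By Baire's theorem we may therefore shrink $O$ so that the following holds.
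\begin{itemize}
\item[(B)] On a dense set $D\subset O$ of such points, the value sequences of $y$ and $y'$ satisfy \eqref{eq:matched} for every good $p$, with $t=t_p$ and $C$ independent of the point.
\end{itemize}
Shrinking $O$ once more, we may assume the same for $\phi^{-1}$.

Call a junction with seam ratio $\delta$ \emph{visible} if either $\delta\notin\Gamma\cup\Gamma^{-1}$, or $v_p(\delta)\ne0$ for some good prime $p$ not dividing the first term of its pattern. Since $\ba$ is not plain, Lemma \ref{lem:good} shows that some seam of $\ba$ gives visible junctions. Their lines meet every non-empty open set.

\begin{lemma}\label{lem:lines}
Let $\zeta\in O$ lie on the line of a visible junction $J$. Then $\phi(\zeta)$ lies on the line of a visible junction $J'$, whose rank is bounded in terms of $J$ and $\phi$. The type of $J'$ is $\omega$ times that of $J$. Moreover $\rho b_0=e$, and the corresponding statements hold for $\phi^{-1}$.
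\end{lemma}

\begin{proof}
Let $J=\{\xi_1,\xi_2\}$ have rank $h$ and seam ratio $\delta$, and put $\gamma_i=\gamma(\xi_i)$. Let $U_k$ and $U'_k$ be the units of level $k$ containing $\zeta$ and $\phi(\zeta)$.

\emph{Case 1: $\delta\notin\Gamma\cup\Gamma^{-1}$.} For large $k$ we have $I(U_k)=\gamma_1\Gamma\cup\gamma_2\Gamma$, which is not principal. Since $\phi(U_{k+C})\subset U'_k\subset\phi(U_{k-C})$, Lemma \ref{lem:ideal} gives
\begin{equation}\label{eq:two}
I(U'_k)=\omega\gamma_1\Gamma\cup\omega\gamma_2\Gamma\qquad(k\ge k_1),
\end{equation}
where $k_1$ depends only on $J$ and $\phi$. If all words of some $U'_k$ extended one word $w$ of $U'_{k_1}$, then this set would equal $\gamma(w)\Gamma$. So $U'_{k_1}$ has two words, and $\phi(\zeta)$ lies on the line of the junction $J'$ which ties them.

\emph{Case 2: $v_p(\delta)\ne0$ for a good prime $p\nmid e$.} Approach $\zeta$ by points of $D$ whose second coordinates tend to $\xi_i$ in the product topology. Let $\xi_i'\in Y_\bb$ be any limit point of the second coordinates of their images. It represents the second coordinate of $\phi(\zeta)$. The inequalities in (B) pass to the limit. Since $v_p\Pi_k(\xi_i)$ is constant for $k\geq h$, we get
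\begin{equation}\label{eq:side}
v_p\Pi_k(\xi'_i)=v_p\Pi_h(\xi_i)+t_p\qquad(k\ge h+C).
\end{equation}
The right side is different for $i=1$ and $i=2$. So $J'=\{\xi'_1,\xi'_2\}$ is a junction of rank at most $h+C$. By \eqref{eq:side}, $p\nmid b_0$ and $J'$ is visible.

In both cases $\bb$ has a seam. For large $k$, the ratio $\lambda'(U'_k)/\lambda(U_k)$ is the product of a constant, a rational number and $\chi(\rho b_0/e)^{\ell(k)}$. By Lemmas \ref{lem:max}(i) and \ref{lem:tangent}(i), it takes finitely many values. So a non-zero power of $\chi(\rho b_0/e)$ is rational, which forces $\rho b_0=e$. Thus our $\gamma$ and $\Gamma$ agree with those attached to $\bb$ in Section \ref{sec:match}, and the roles of the two patterns can be exchanged.

It remains to compare the types. In Case 1, \eqref{eq:two} says that $\gamma(\xi_1')\Gamma\cup\gamma(\xi_2')\Gamma=\omega\gamma_1\Gamma\cup\omega\gamma_2\Gamma$, where $\xi_1',\xi_2'$ are the ends of $J'$. On each side the two terms are the maximal subsets of the form $\gamma\Gamma$. This gives the assertion on types, and shows that $J'$ is visible.

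In Case 2, call the closed part of $U_k$ lying over the prefix of $\xi_i$ its \emph{$i$-th side}, and do the same for $U'_k$. Fix a large $k'$. By \eqref{eq:side}, the limit point $\xi'_i$ does not depend on the approximating sequence. So for $k$ large, $\phi$ maps the points of $D$ in the $i$-th side of $U_k$ into the $i$-th side of $U'_{k'}$. By density, it maps the whole $i$-th side there.

The $i$-th side of $U_k$ contains a single unit $Q$ with $I(Q)=\gamma_i\Gamma$. Lemma \ref{lem:ideal} gives $\omega\gamma_i\in\gamma(\xi'_i)\Gamma$. Conversely, take a single unit $Q'\subset\phi(U_k)$ in the $i$-th side of $U'_{k'}$ with $I(Q')=\gamma(\xi'_i)\Gamma$. It misses the other side, so its preimage lies in the $i$-th side of $U_k$. This gives $\gamma(\xi'_i)\in\omega\gamma_i\Gamma$. Hence $\gamma(\xi'_i)G=\omega\gamma_iG$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nec}}]
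We first show that every prime is good. Let $(c,c')\in\Omega$ and take $\phi$ as above. Choose a visible line $\Lambda$ meeting $O$, and a line $\Lambda'$ meeting $\phi(\Lambda\cap O)$. By Lemma \ref{lem:lines}, each of $\phi(\Lambda\cap O)$ and $\phi^{-1}(\Lambda'\cap O')$ is covered by finitely many lines. So $\Lambda\cap\phi^{-1}(\Lambda'\cap O')$ is clopen in $\Lambda$, and its image is clopen in $\Lambda'$.

We thus have a bi-Lipschitz bijection between non-empty clopen subsets of $\Sigma(c)$ and $\Sigma(c')$. Counting cylinders shows that it distorts the uniform measures by a bounded factor. By Lemma \ref{lem:max}(ii), it multiplies measure by a constant on some cylinder, and this constant is rational. A cylinder of length $k$ has measure $1/(c_1\cdots c_k)$. So the argument of Lemma \ref{lem:good} now gives \eqref{eq:matched} for every prime. As $(c,c')$ was arbitrary, every prime is good.

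In particular, (B) holds for all primes. Let points of $D$ tend to a point of a visible line. By Lemma \ref{lem:lines}, we obtain in the limit an end of $\ba$ and an end of $\bb$ whose value sequences are $p$-matched for all $p$. These sequences are eventually equal to $e$ and to $b_0$. Hence $b_0=e$ and $\rho=1$. Also, the visible junctions are exactly those at essential seams.

Finally, let $Q\subset O$ be a single unit, with word $w$. Since $I(\phi Q)=\omega\gamma(w)\Gamma$, some unit in $\phi Q$ has a word $w'$ with $\gamma(w')\in\omega\gamma(w)G$. The line of each visible junction whose root extends $w'$ meets $\phi Q$. A junction whose line meets $Q$ has a root extending $w$, because $Q$ is single. Lemma \ref{lem:lines} for $\phi^{-1}$ therefore gives
$$
\gamma(w')\SJ(\bb)\subset\omega\gamma(w)\SJ(\ba).
$$
So $\SJ(\bb)\subset\SJ(\ba)$, and the reverse inclusion follows by symmetry.
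\end{proof}

\begin{proof}[\textbf{Proof of necessity in Theorem \ref{thm:main}}]
Let $E\sim F$. If both carpets are plain, Theorem A gives (i). Otherwise we may assume that $E$ is not plain. By Theorem A and Proposition \ref{prop:model}, Proposition \ref{prop:nec} applies to $\hat\ba$ and $\hat\bb$. It gives $\rho=1$, $a_0=b_0$ and $\SJ(\ba)=\SJ(\bb)$. Since $G$ consists of units of $\Z[1/e]$, the type of a junction determines whether its seam is $eg$-removable. So $F$ is not plain either, and (ii) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:symb}}]
Passing to an iterate does not change the symbolic space up to equivalence. That space is isometric to $X(\bb)$, where $\bb=(a_0,\dots,a_{m-1},0)$ has no seam. If $E$ is plain, the proof of sufficiency of (i) gives $E\sim X(\bb)$. If $E$ is not plain, Propositions \ref{prop:model} and \ref{prop:nec} give $E\not\sim X(\bb)$.
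\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:order}}}\label{sec:order}

Let $E,F$ have no vacant rows, and let $f:E\to F$ be a bi-Lipschitz bijection. We use the fact that $\mu_F(f(A))\asymp\mu_E(A)$ for Borel sets $A\subset E$. This is \cite[Theorem 1.1]{RYZ} in the totally disconnected case; for arbitrary carpets see \cite[Section 7]{RXZ}.

By \cite{Bed,McM}, $\dim_BE=1+\log_n(N/m)$, and $\dim_HE=\dim_BE$ if and only if $\ba$ is constant. So $N=N'$, and we may assume that neither $\ba$ nor $\bb$ is constant.

In this section, $\nu_\ba$ is the measure on $[0,1]$ whose base $m$ digits are independent, with probabilities proportional to $\ba$. It is the projection of $\mu_E$ to the vertical axis. It is singular and non-atomic, and has full support. So its distribution function is neither convex nor concave on any interval. This has the following consequence.
\begin{itemize}
\item[($*$)] There is no interval on which, for arbitrarily small $\epsilon$, the $\nu_\ba$-masses of the consecutive cells of a grid of spacing $\epsilon$ form a geometric progression.
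\end{itemize}

\begin{lemma}\label{lem:affine}
There is an affine injection $h:[0,1]\to[0,1]$ such that $h_*\nu_\bb$ is the normalized restriction of $\nu_\ba$ to $h([0,1])$.
\end{lemma}

\begin{proof}
Choose $j$ with $a_j<n$. Let $R_k$ be a maximal horizontal chain of adjacent rectangles $S_{d_1}\circ\dots\circ S_{d_k}([0,1]^2)$ with all $d_i$ in row $j$. It has at most $2n$ rectangles. Inside its open horizontal strip, it is at distance at least $n^{-k}$ from the rest of $E$.

Take $z_k\in E\cap R_k$ at mid-height. Let $V_k$ be a cylinder of $F$ of rank $k+l$ containing $f(z_k)$. It has diameter at most $2m^{-k-l}$. Since it projects onto a vertical interval, any two of its points are joined in it by a chain with steps at most $2n^{-k-l}$. For a large $l$ independent of $k$, it follows that $f^{-1}(V_k)\subset R_k$.

For $t\in[0,1]$, choose a point of $V_k$ at relative height $t$, and let $h_k(t)$ be the relative height of its preimage in $R_k$. The maps $h_k$ are uniformly bi-Lipschitz up to an additive error $O((m/n)^k)$. So a subsequence converges uniformly to a bi-Lipschitz map $h$. Let $J$ be an interval. The part of $V_k$ at relative heights in $J$ has $\mu_F$-measure at least $N^{-k-l}\nu_\bb(J)$. The part of $R_k$ at relative heights in $J$ has $\mu_E$-measure at most $2nN^{-k}\nu_\ba(J)$. In the limit we get $\nu_\bb(J)\lesssim\nu_\ba(hJ)$. Thus $h_*\nu_\bb=\varphi\nu_\ba$ for a density $\varphi$.

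We now magnify twice. Given an interior point $y$ of $h([0,1])$, let $I_k\ni y$ be an $m$-adic interval of rank $k$. For large $k$ choose an $m$-adic interval $J_k\subset h^{-1}(I_k)$ of rank $k+O(1)$, and rescale $h:J_k\to I_k$ to a map $[0,1]\to[0,1]$. These maps are uniformly bi-Lipschitz. The rescalings turn the normalized restrictions of $\nu_\bb$ and $\nu_\ba$ into $\nu_\bb$ and $\nu_\ba$.

First use martingale convergence to choose $y$ with $\varphi(y)>0$ and
$$
\frac1{\nu_\ba(I_k)}\int_{I_k}|\varphi-\varphi(y)|\,d\nu_\ba\to0.
$$
The ranges of the rescaled maps have $\nu_\ba$-mass bounded below. So any limit of these maps sends $\nu_\bb$ to the normalized restriction of $\nu_\ba$ to its range. Replace $h$ by such a limit. This property survives further magnification. Magnifying at the image of an interior point where $h$ is differentiable gives an affine limit.
\end{proof}

Let $u$ be a positive probability vector of length $q$, and $\lambda$ a non-atomic probability measure with support $[0,1]$. Let $u\otimes\lambda$ be the measure which puts a rescaled copy of $\lambda$ of mass $u_i$ on $[i/q,(i+1)/q]$. Call a measure of this form \emph{$q$-split}. Note that $\nu_{u\otimes v}=u\otimes\nu_{v\otimes u}$.

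\begin{lemma}\label{lem:split}
Let $\lambda$ be $q$-split and $q'$-split. Then it is $\gcd(q,q')$-split. If $q,q'>1$ are coprime, then it is $qq'$-split, and the masses of the $qq'$ cells form a geometric progression.
\end{lemma}

\begin{proof}
Let $d=\gcd(q,q')$. On $[0,1-1/d]$, the density of $\lambda(\cdot+1/d)$ with respect to $\lambda$ is constant on the cells of both grids. So it jumps only at multiples of $1/d$, and $\lambda$ is $d$-split.

Let $d=1$. The restrictions of $\lambda$ to two cells of length $1/(qq')$ are proportional translates if their indices are congruent modulo $q$ or modulo $q'$. By the Chinese remainder theorem, this then holds for any two cells. Let $\beta_i$, $0<i<qq'$, be the ratio of the masses of cells $i$ and $i-1$. If $q\nmid i$, it depends only on $i \bmod q$. If $q'\nmid i$, it depends only on $i\bmod q'$. Every pair of non-zero residues occurs, so $\beta_i$ is constant.
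\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:order}}]
Reversing $\bb$ if necessary, we may assume that the map of Lemma \ref{lem:affine} is $h(t)=\alpha t+\beta$ with $0<\alpha\le1$.

Suppose that $\alpha$ is irrational. Take the images under $h$ of the $m$-adic intervals of rank $k$, multiply them by $m^{k-1}$, and reduce modulo $1$. As $k$ varies, we obtain intervals $[s,s+\alpha/m]$ for a dense set of $s\in[0,1-\alpha/m]$. On each of them, $\nu_\ba$ is proportional to a rescaled copy of $\nu_\bb$. By continuity this holds for every such $s$. So on $[0,\alpha/m]$ every small translation multiplies $\nu_\ba$ by a constant, contradicting ($*$). Hence $\alpha=P/Q$ with $P,Q$ coprime.

Translation by $Pm^{-k}$ preserves both grids $m^{-k}\Z$ and $\beta+\alpha m^{-k}\Z$. Fix a compact interval inside the interior of $h([0,1])$. There, for large $k$, the density of $\nu_\ba(\cdot+Pm^{-k})$ with respect to $\nu_\ba$ is constant on the cells of both grids. If the grids are disjoint, it is constant on the whole interval. By ($*$), the grids therefore meet for arbitrarily large $k$. They then share a grid of spacing $Pm^{-k}$, and one of its cells lies in $h([0,1])$.

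Rescaling this cell gives $U\otimes\nu_\ba=V\otimes\nu_\bb$, where $U$ and $V$ have lengths $P$ and $Q$. This measure is $PQ$-split, by Lemma \ref{lem:split} if $P,Q>1$ and trivially otherwise. Thus
$$
\nu_\ba=U'\otimes\lambda,\qquad \nu_\bb=V'\otimes\lambda
$$
for one measure $\lambda$ and some vectors $U',V'$.

We claim that $\lambda=\nu_{\ba'}$ for some $\ba'$ obtained from $\ba$ by switches. We use induction on the length $q$ of $U'$, the case $q=1$ being trivial. Let $q>1$. Then $d=\gcd(q,m)>1$, for otherwise Lemma \ref{lem:split} with $q'=m^k$ contradicts ($*$). By the same lemma, $\nu_\ba$ is $d$-split. So $\ba/N=u\otimes v$ and $U'=u\otimes U''$, where $u$ has length $d$. It follows that $\nu_{v\otimes u}=U''\otimes\lambda$, and the induction hypothesis applies.

In the same way, $\lambda=\nu_{\bb'}$ with $\bb'$ obtained from $\bb$ by switches. Since $N=N'$, we have $\ba'=\bb'$. Switches are reversible, which proves the first assertion. If $m$ is prime, every switch is trivial.
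\end{proof}

\end{document}
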